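# On the Genera of Curves Attaining the Drinfeld–Vlăduţ Bound

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to show that, over a finite field of square order, the Drinfeld–Vlăduţ bound is attained in every large genus that satisfies one congruence with a very small modulus. Write $N_q(g)$ for the largest number of rational points on a smooth projective geometrically irreducible curve of genus $g$ over $\mathbb F_q$. By [D-V] one has $N_q(g)\le(\sqrt q-1+o(1))g$. Let $q$ be a square and call $g$ *optimal* if
$$N_q(g)\ge(\sqrt q-1)(g-1).$$
There are infinitely many optimal genera ([I], see also [T-V-Z]), but it is an open problem whether $N_q(g)/g$ tends to $\sqrt q-1$. Answering a question of Serre [Se 2], Elkies, Howe, Kresch, Poonen, Wetherell and Zieve [E] showed that the lower limit is positive. For large square $q$ they reach about half of $\sqrt q-1$.

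The difficulty is that the known asymptotically optimal curves are modular, and their genera are hard to prescribe. For instance, the genera of the curves $X_0(N)$ have density zero [C-W-Z]. For the gaps between optimal genera near $x$, the curves of [E] give the bound $o(x)$. When $q=p^2$, the curves $X_0(\ell)$ and [B-H-P] give $O(x^{0.525})$.

We prove that *for every large $x$ there is an integer $M\le\exp((\log\log\log x)^C)$ such that all $g\in[x,2x]$ with $g\equiv1 \pmod M$ are optimal* (Theorem (5.1)). In particular the gaps are smaller than any positive power of $\log x$. We do not remove the congruence, so the existence of the limit remains open.

Our curves are reductions of Shimura curves, whose genus is an area term minus a weighted sum of class numbers. In §2 we prescribe the weights, one binary digit at a time, by means of a quaternary code in a fibre product of covers. Fixing the genus of a fibre product by adapting a linear space to a binary expansion is a technique from [G-V]. In §3 we place the area term in an interval shorter than $\sqrt x$. There we use a theorem from a recent preprint of Hughes [H]. It is not yet refereed, though its author reports a formal verification. All the other results we use are established ones.

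Throughout, $q=p^{2e}$ is fixed, $x$ is large and $L=\log x$. Constants may depend on $q$. A positive rational number is called *small* if its numerator and denominator are at most $\exp((\log\log L)^{O(1)})$. A small integer is $L^{o(1)}$, and a product of $(\log\log L)^{O(1)}$ small numbers is small.

## §1 The genus of a Shimura curve

Let $F$ be a totally real field of even degree $n$, unramified at 2 and 3, with a prime $\mathfrak p$ of norm $\sqrt q$. Let $\mathfrak r\nmid 6p$ be a prime with $N\mathfrak r\equiv2\pmod3$, and let $B$ be the quaternion algebra ramified at $\mathfrak r$ and at all real places but one. Put $G=B^*/F^*$ and let $\nu$ be the reduced norm modulo squares. Let $G(F)^+$ consist of the elements of totally positive norm, and let $\mathcal G$ be the group of totally positive elements of $F$ modulo squares.

For a compact open subgroup $K\subset G(\mathbb A_f)$ we set
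$$X_K=G(F)^+\backslash(\mathbb H\times G(\mathbb A_f)/K),\qquad W_K=\mathcal G\cap\nu K .$$
The components of $X_K$ are indexed by $C_K=\mathbb A_f^*/(\mathbb A_f^{*2}\,\mathcal G\,\nu K)$. They are Galois conjugate in the canonical model, so they have the same genus $g(K)$.

**(1.1) Proposition** (Ihara). *If $K=K^{\mathfrak p}\times\mathrm{PGL}_2(O_{\mathfrak p})$, then $g(K)$ is optimal.*

**Proof.** The curve $X_K$ is the quotient of a Shimura curve for $B^*$, of sufficiently deep level prime to $\mathfrak p$, by a finite group containing the action of the centre. The latter curve has good reduction at $\mathfrak p$. A component of genus $\tilde g$ carries $(\sqrt q-1)(\tilde g-1)$ supersingular points, on which the Frobenius of $\mathbb F_q$ acts through the centre ([I], [C, §§10–11]).

The quotient of the smooth model is smooth [K-M, Notes on Chapters 8 and 10]. The images of the supersingular points are rational over $\mathbb F_q$, and so are the components, since $C_K$ has exponent 2. By Hurwitz, each component contains at least $(\sqrt q-1)(g(K)-1)$ of these images. $\square$

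Let $\gamma\in G(F)^+$ have order 2 or 3, and put $E=F(\gamma)$ and $T=E^*/F^*$. We normalize the Haar measures on $G(F_v)$, $T(F_v)$ and $F_v^*/F_v^{*2}$ so that the image of the units of a maximal order has mass 1. Put
$$I_1(K)=\frac{\operatorname{vol}\nu K}{\operatorname{vol}K},\qquad I_\gamma(K)=I_1(K)\int_{T\backslash G}1_K(y^{-1}\gamma y)\,dy .$$
This makes sense over any set of finite places and is multiplicative for products.

The elements of order 3 are conjugate in $G(F)$; we call one of them $\omega$. An involution is determined up to conjugacy by $d=\nu(\gamma)\in\mathcal G$, and then $E=F(\sqrt{-d})$. We write $I_d$ for its $I_\gamma$, with $I_d=0$ if $E$ does not embed in $B$. We put
$$\mu_d=\operatorname{vol}(T(F)\backslash T(\mathbb A_f))=\frac{h_E}{h_F\,[O_E^*:O_F^*]},\qquad c_F=2^{1-n}|\zeta_F(-1)|(N\mathfrak r-1).$$
The following is a form of the Eichler–Shimizu genus formula.

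**(1.2) Proposition.** *Let $K$ be as in (1.1), and suppose that its projection to some $G(F_v)$ has no element of finite order greater than 3. Then for every subgroup $W\subset W_K$ the formula*
$$|W|(g-1)=c_FI_1(K)-\mu_3I_\omega(K)-\tfrac12\sum_{d\in W}\mu_dI_d(K)\tag1$$
*defines an optimal genus $g$.*

**Proof.** By Gauss–Bonnet and the area formula [V, Ch. 39],
$$|C_K|(g(K)-1)=c_F/\operatorname{vol}K-\tfrac12\sum_P(1-1/e_P),$$
where $P$ runs over the elliptic points and $e_P$ is the order of $P$. The last sum counts the pairs consisting of a point of $\mathbb H\times G(\mathbb A_f)/K$ and an element $\gamma\ne1$ fixing it, modulo $G(F)^+$, each weighted by the inverse order of its stabilizer. The $G(F)^+$-class of $\gamma$ therefore contributes $\operatorname{vol}(T(F)\backslash T(\mathbb A_f))\,I_\gamma(K)/\operatorname{vol}\nu K$. Only the orders 2 and 3 occur. There are two classes of order 3, and one class for each $d$ such that $E$ embeds in $B$.

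Next we claim that $|C_K|\operatorname{vol}\nu K=|W_K|$. For $K'\subset K$ the exact sequence
$$1\to W_{K'}\to W_K\to\nu K/\nu K'\to C_{K'}\to C_K\to1$$
shows that the ratio of the two sides does not depend on $K$. If $\nu K$ is the group of unit classes, we have an exact sequence
$$1\to W_K\to\mathrm{Sel}\to\{\pm1\}^n\to C_K\to\mathrm{Cl}_F/2\to1 .$$
Here $\mathrm{Sel}$ is the group of square classes with even valuation everywhere, which has order $2^n|\mathrm{Cl}_F/2|$. The claim follows, and with it (1) for $W=W_K$.

For general $W$, Chebotarev's theorem gives finitely many new places, different from $\mathfrak p$, such that $W$ consists of the elements of $W_K$ that are squares at all of them. Define $K'\subset K$ by requiring $\nu$ to be trivial at these places. Then $W_{K'}=W$ and $[K:K']=[\nu K:\nu K']$. So $I_1$, $I_\omega$ and the $I_d$ with $d\in W$ are unchanged, while the other $I_d$ vanish. Apply (1.1) to $K'$. $\square$

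**(1.3) Lemma.** *The following local groups have the stated invariants. In (a), (c) and (d) we assume that $v(d)$ is even; for these groups $\nu K$ is the group of unit classes.*

*(a) For $\mathrm{PGL}_2(O_v)$ we have $I_1=I_\omega=1$. If $v$ is odd, then $I_d=1$. If $v\mid2$, then $I_d$ is a positive rational number depending only on $F_v$ and the square class of $d$.*

*(b) Let $\ell=Nv\equiv1\pmod6$. For the normalizer of an Iwahori subgroup, $I_1=\ell+1$ and $I_\omega=2$. We have $I_d=1$ if $v(d)$ is odd, and $I_d=1+(\frac{-d}v)$ otherwise. For $G(F_{\mathfrak r})$ the corresponding values are $1$, $2$, $1$ and $1-(\frac{-d}{\mathfrak r})$.*

*(c) Let $\ell=Nv\equiv1\pmod6$. For the inverse image of the normalizer of the diagonal torus of $\mathrm{PGL}_2(\mathbb F_\ell)$ we have $I_1=\ell(\ell+1)/2$, $I_\omega=1$ and $I_d=(\ell+1)/2$.*

*(d) Let $m$ be even and $\ell=Nv\equiv1\pmod{12m}$. Consider the group generated by the subgroup of index $m$ in that torus and an antidiagonal matrix of non-square determinant. For its inverse image, $I_1=m\ell(\ell+1)/2$ and $I_\omega=m$. We have $I_d=m$ if $d$ is a square at $v$, and $I_d=\ell+1$ otherwise.*

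**Proof.** The number $I_\gamma/\operatorname{vol}\nu K$ is a sum over the $T(F_v)$-orbits of fixed points of $\gamma$ on $G(F_v)/K$. Each orbit contributes the inverse volume of its stabilizer.

In (a) the fixed points are vertices of the tree, and there is at least one. When $\gamma$ generates the maximal order, they form a single orbit, with stabilizer of volume 1.

In (b) the fixed points are edges. A split $\gamma$ fixes exactly one apartment, and an unramified non-split $\gamma$ fixes no edge. A ramified $\gamma$ reverses one edge, whose stabilizer has volume 2. At $\mathfrak r$ the space $G/K$ is a point.

For the inverse image of $H\subset\mathrm{PGL}_2(\mathbb F_\ell)$, it follows from (a) that the sum is the number of fixed points of $\bar\gamma$ on $\mathrm{PGL}_2(\mathbb F_\ell)/H$. This number is
$$|Z(\bar\gamma)|\cdot\#\{h\in H: h\sim\bar\gamma\}/|H|.\tag2$$
The centralizer $Z(\bar\gamma)$ has order $\ell-1$ for $\omega$, order $2(\ell-1)$ for a split involution, and order $2(\ell+1)$ for a non-split one. In both (c) and (d), $H$ has two elements of order 3. In (c) it has $(\ell+1)/2$ split and $(\ell-1)/2$ non-split involutions. In (d) it has one split and $|H|/2$ non-split involutions. $\square$

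## §2 Fibre products and quaternary codes

We identify $A_4$ with $\mathbb F_4\rtimes\mathbb F_4^*$. An $\mathbb F_4$-linear code $C$ defines a subgroup $C\rtimes\mathbb F_4^*$ of a power of $A_4$, hence a quotient of a fibre product of $A_4$-covers. Its elliptic points of order 2 are counted by code words of given support.

**(2.1) Lemma.** *For $s,b\ge1$ there are integers $\delta\le u=O(b+s2^s)$ with the following property. Let $f$ be any function from the subsets of $\{1,\dots,s\}$ to $\{0,\dots,2^b-1\}$. Then there is a linear code $C\subset\mathbb F_4^s\times\mathbb F_4^u$ of dimension $\delta$ such that, for every $S$, exactly $3f(S)$ words have support $S$ in the first factor and full support in the second.*

**Proof.** We first write down a system of conditions, each saying that an affine function is non-zero. The variables are $y_1,\dots,y_s$, one variable $e_S$ for each $S$, and $t_i,z_i$ for $0<i<b$. We put $t_0=1$ and $t_b=0$.

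Let $\zeta\in\mathbb F_4\setminus\mathbb F_2$. We require each variable to differ from $\zeta$ and $\zeta^2$, so that it is 0 or 1. For affine functions $A,A'$ with values 0 or 1, the inequality $A\le A'$ is the single condition $A+\zeta A'\ne1$. We impose
$$e_S\le y_j\ \ (j\in S),\qquad e_S\le1+y_j\ \ (j\notin S),\qquad\textstyle\sum_Se_S\ne0 .$$
These conditions say that $e_S=1$ precisely when $S$ is the support of $y$. Let $f_i(S)$ be the $i$-th binary digit of $f(S)$. We further impose
$$t_{i+1}\le t_i,\quad t_i+t_{i+1}\le\textstyle\sum_Sf_i(S)e_S\quad(0\le i<b),\qquad z_i\le t_i\quad(0<i<b).$$
Suppose $y$ has support $S$. The last index $i$ with $t_i=1$ can be any index with $f_i(S)=1$, and it leaves $2^i$ choices for $z$. So there are $f(S)$ solutions.

Now homogenize with one more variable and require this variable to be non-zero. We obtain $u$ linear forms in $\delta$ variables, where $u$ and $\delta$ do not depend on $f$. These forms determine the variables. Let $C$ be the image of the map given by $y$ and these forms. $\square$

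**Example.** Take $b=3$ and $f(S)=5$. Then $(t_1,t_2)$ is $(0,0)$ or $(1,1)$, which gives $1+4$ affine solutions and 15 code words.

The first factor will be attached to dyadic places, where the square class of an involution detects whether a coordinate vanishes.

**(2.2) Lemma.** *Let $v\mid2$. There are a compact open subgroup $K_v$ with unit determinants, a surjection $K_v\to A_4$, and two different square classes $\epsilon_0,\epsilon_1$ of units congruent to $-1$ modulo 4, such that:*

*i) the kernel is a pro-2 group on which $\nu$ takes all unit classes;*

*ii) involutions occur over $1$ and over each element of order 2, and their norms are $\epsilon_0$ and $\epsilon_1$ respectively;*

*iii) the fibres over elements of equal order are conjugate in $G(F_v)$.*

**Proof.** Take $\omega=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $j\omega j=\omega^2$ and $M_2(O_v)=O_v[\omega]\oplus O_v[\omega]j$. Choose $\xi$ of absolute trace 1 in the residue field $\kappa$.

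Let $K_v$ be generated by $\omega$ and the matrices $1+2X$ with $X\bmod 2$ of the form $w+a\xi j$, where $w\in\kappa[\omega]$ and $a\in\mathbb F_2[\omega]=\mathbb F_4$. Conjugation by $\omega$ multiplies $a$ by $\omega^2$, so $1+2X\mapsto a$ extends to a surjection onto $A_4$. Its kernel is pro-2 and contains $1+2O_v[\omega]$, whose norms fill $1+2O_v$. This gives i). Conjugation by $K_v$ and by $j$ gives iii).

The involutions in $K_v$ are the elements $1+2X$ with $\operatorname{tr}X=-1$, and they exist for every $a$. For them $w=c+\omega$ with $c\in\kappa$, and
$$-\det(1+2X)=1-4\det X,\qquad\det X\equiv c^2+c+1+a^3\xi^2\pmod2 .$$
Two units of the form $1-4\det X$ lie in the same square class exactly when the residues of $\det X$ have the same absolute trace. This trace is $\operatorname{Tr}1$ if $a=0$ and $\operatorname{Tr}1+1$ otherwise. $\square$

Fix dyadic places $v_1,\dots,v_s$ different from $\mathfrak p$. We say that $d$ *has type* $S$ if its class at $v_j$ is $\epsilon_1$ for $j\in S$ and $\epsilon_0$ for $j\notin S$. Take also $u$ places of prime norms $\ell\equiv7\pmod{12}$, and at each of them let $K_v$ be the inverse image of a subgroup $A_4\subset\mathrm{PSL}_2(\mathbb F_\ell)$. This $K_v$ has no element of finite order greater than 3. For $C$ as in (2.1), let $K_f\subset\prod K_v$ be the inverse image of $C\rtimes\mathbb F_4^*\subset A_4^{s+u}$.

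**(2.3) Proposition.** *The group $\nu K_f$ consists of all unit classes at the $v_j$ and is trivial at the other $u$ places. We have*
$$I_1(K_f)=c\,4^{-\delta}\prod\frac{\ell(\ell^2-1)}2,\qquad I_\omega(K_f)=c'\prod\frac{\ell-1}2 .$$
*If $d$ is a square at the $u$ places and has type $S$, then*
$$I_d(K_f)=c_S\,f(S)\,4^{-\delta}\prod(\ell+1).$$
*If $d$ has no type, then $I_d(K_f)=0$. The numbers $c,c',c_S$ do not depend on $f$ or on the $\ell$. Each is a product of $s+1$ positive rational numbers from a finite set that depends only on the isomorphism classes of the $F_{v_j}$.*

**Proof.** The first assertion follows from (2.2) i). Thus $\operatorname{vol}\nu K_f=2^{-u}$. The index of $K_f$ in $\prod K_v$ is $12^{s+u}/(3\cdot4^\delta)$, which gives $I_1$.

Let $o_v(\gamma,h)$ be the orbital integral of the fibre over $h\in A_4$, divided by the volume of that fibre. Then
$$I_\gamma(K_f)=\frac{2^{-u}}{3\cdot4^\delta}\sum_{h\in C\rtimes\mathbb F_4^*}\prod_vo_v(\gamma,h_v).$$
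At an odd place, as in (2), $o_v(\gamma,h)$ equals $|Z(\bar\gamma)|$ if $h\sim\bar\gamma$ and vanishes otherwise. The involutions in $A_4$ are non-split, because $\ell\equiv3\pmod4$. So the non-zero values are $\ell-1$ for order 3 and $2(\ell+1)$ for order 2.

At a dyadic place, $o_v(\gamma,h)$ depends only on the order of $h$ and the class of $\gamma$, and (2.2) tells us when it is positive. For $\omega$, the $2\cdot4^\delta$ elements outside $C$ contribute equally. For $d$ of type $S$, the $3f(S)$ words of (2.1) contribute equally. No other element contributes. $\square$

## §3 Products of shifted primes

Put $\Lambda_w(m)=\prod_{t\le w}\frac t{t-1}1_{t\nmid m}$, the product being over primes. We quote [H, Theorem 12] with shift 1 and parameters $c=2$, $\vartheta=1/4$, $\kappa=1/10$, $A=15$. Its proof adapts a method of Lü, Wang and Wu.

**(3.1) Theorem** (Hughes). *There are constants $K_0\ge1$ and $B_0$ with the following property. For large $X$ put $w_i=16^{i-1}(\log X)^{1/10}$. For $2w_i\le(\log X)^{1/4}$, call the set of primes in $(e^{w_i},e^{2w_i}]$ the $i$-th band. Choose $K_0$ bands and an arbitrary subset of each. Let $a$ run over the products of one prime from each subset. Then, uniformly in these choices and in $(\log X)^{B_0}\le w\le\exp((\log X)^{9/10})$,*
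$$\sum_h\Big|\sum_{a:\ X<ah-1\le2X}(\Lambda-\Lambda_w)(ah-1)\Big|\ll X(\log X)^{-15}.$$

Proper prime powers contribute at most $X^{1/2+o(1)}$, so from now on we let $\Lambda$ vanish on them. Put $J=K_0+1$.

**(3.2) Lemma.** *Let $Q$ be a small multiple of 6, and let $b_0,\dots,b_J$ be reduced classes modulo $Q$. Suppose that no odd prime factor of $Q$ divides $b_i+1$ for $i\ge1$. Define $k_0$ by $b_1\cdots b_Jk_0\equiv b_0+1\pmod Q$. Then there are disjoint sets of primes $\mathcal R_1,\dots,\mathcal R_J$, with total product at most $\exp(L^{4/5})$, such that:*

*i) every $P\in\mathcal R_i$ satisfies $P>L^3$ and $P\equiv b_i\pmod Q$, and no odd prime up to $L^3$ divides $P+1$;*

*ii) all but $O(x^{0.45}L^{-10})$ of the integers $k\equiv k_0\pmod Q$ in $[x^{0.45}/32,\,2x^{0.45}]$ are* good*, in the sense that $P_1\cdots P_Jk-1$ is prime for some choice of $P_i\in\mathcal R_i$.*

**Proof.** Take $w=L^{B_0+3}$ and $W_i=16^{i-1}(0.45L)^{1/10}$. Let $\mathcal B_i$ consist of the primes $P\equiv b_i \pmod Q$ in $(e^{1.2W_i},e^{1.8W_i}]$ for which $P+1$ has no odd prime factor up to $w$. This set lies in the $i$-th band whenever $X=x^{0.45+o(1)}$.

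The fundamental lemma of the sieve and the Bombieri–Vinogradov theorem [I-K], applied on dyadic intervals, give
$$\sum_{P\in\mathcal B_i}1/P\gg Q^{-1}(\log w)^{-2}=L^{-o(1)} .\tag3$$
The same lower bound holds if we exclude one further class modulo each prime $t\le w$ not dividing $Q$.

Choose the $P_i\in\mathcal B_i$ independently, with probability proportional to $1/P_i$. For $k$ in the given range and class put
$$\phi_k=\Lambda(P_1\cdots P_Jk-1),\qquad D_i=\mathbb E(\phi_k\mid P_i).$$
If $\Lambda$ is replaced by $\Lambda_w$, this conditional expectation is $L^{o(1)}$ from above and below. The upper bound holds since $\Lambda_w\ll\log w$. The lower bound follows from the strengthened form of (3), applied to one of the other primes.

Now apply (3.1) to the sets $\mathcal B_j$ with $j\ne i$. Let $X$ run over the powers of 2 needed to cover all values of $P_1\cdots P_Jk-1$. Let $E_i(h)$ be the sum over these $X$ of $h/X$ times the absolute value of the inner sum in (3.1). Then $\sum_hE_i(h)/h\ll L^{-14}$. Since $h/3X\le1/a\le h/X$ in each inner sum, we obtain
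$$L^{-o(1)}-L^{o(1)}E_i(kP_i)\le D_i\le L^{o(1)}(1+E_i(kP_i)).$$
An integer $h$ can be written as $kP_i$ in at most $L$ ways. Hence
$$\sum_k\mathbb E\,E_i(kP_i)\le x^{0.45}L^{-13+o(1)}.$$
So, apart from $O(x^{0.45}L^{-10})$ values of $k$, we have $\mathbb E\,E_i(kP_i)\le L^{-2}$ for all $i$. Because $\phi_k\le L$, the remaining $k$ satisfy
$$L^{-o(1)}\le\mathbb E\phi_k\le L^{o(1)},\qquad\mathbb ED_i^2\le L^{o(1)} .$$

Draw $R=\lceil L^{2/3}\rceil$ independent samples from each $\mathcal B_i$ and average $\phi_k$ over the $R^J$ resulting tuples. Tuples with no common sample are independent. Separating the pairs with one common sample from those with more, we find that the variance of the average is
$$\ll R^{-1}\sum_i\mathbb ED_i^2+R^{-2}L\,\mathbb E\phi_k\le L^{-1/3+o(1)} .$$
By Chebyshev's inequality, the average vanishes with probability at most $L^{-1/4}$.

Repeat the experiment forty times and let $\mathcal R_i$ be the set of all primes drawn from $\mathcal B_i$. Each remaining $k$ fails to be good with probability at most $L^{-10}$, so some outcome satisfies ii). We have drawn $O(L^{2/3})$ primes, each with logarithm $O(L^{1/10})$. $\square$

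**(3.3) Proposition.** *In the situation of (3.2), let $Y=x^{0.98+o(1)}$ and $H=x^{0.47+o(1)}$, and put*
$$(X_1,\dots,X_5)=(x^{0.02},\,x^{0.04},\,x^{0.08},\,x^{0.16},\,Yx^{-0.75}).$$
*Then there are a good $k$ and primes $\ell_1,\dots,\ell_5$ in prescribed reduced classes modulo $Q$, with $X_i<\ell_i+1\le2X_i$, such that*
$$Y\le k\prod_{i=1}^5(\ell_i+1)\le Y+H .\tag4$$

**Proof.** We first count the solutions with $k\equiv k_0\pmod Q$ arbitrary, by the usual treatment of bilinear remainder terms (cf. [I-L]). By Siegel–Walfisz there are at least $Yx^{-0.45}L^{-5-o(1)}=x^{0.53+o(1)}$ tuples $(\ell_i)$. Within this proof write
$$n=\ell_3+1,\qquad m=\prod_{i\ne3}(\ell_i+1)\asymp M_0=X_1X_2X_4X_5=x^{0.45+o(1)}.$$
A tuple gives a solution of (4) if $(Y/mn-k_0)/Q$ lies modulo 1 in $(-\varrho,0)$, where
$$\varrho=Hx^{0.45}/32QY=x^{-0.06+o(1)}.$$

Let $S_h$ be the sum of $e(hY/Qmn)$ over all tuples, where $e(z)=e^{2\pi iz}$. By Cauchy's inequality,
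$$\Big(\sum_{1\le h\le x^{0.065}}|S_h|\Big)^2\le x^{0.45+o(1)}\sum_{h,h',n,n'}\Big|\sum_{M_0<m\le16M_0}e\Big(\frac Y{Qm}\Big(\frac hn-\frac{h'}{n'}\Big)\Big)\Big| ,$$
where $m$ now runs over all integers. At most $x^{0.145+o(1)}$ quadruples have $hn'=h'n$. For the others the phase has size $\Phi$ between $x^{0.37+o(1)}$ and $x^{0.515+o(1)}$. The second derivative test then bounds the inner sum by $O(\Phi^{1/2}+M_0\Phi^{-1/2})\le x^{0.265+o(1)}$. So the right side is at most
$$x^{0.45+o(1)}(x^{0.595}+x^{0.555}),$$
and $\sum|S_h|\le x^{0.5225+o(1)}$. The Erdős–Turán inequality, in the form of [M, Ch. 1, Theorem 1], shows that a proportion $(1+o(1))\varrho$ of the tuples satisfy our condition. Thus (4) has at least $HL^{-5-o(1)}$ solutions, all with $k$ in the range of (3.2).

For fixed $k$, the number of solutions is at most the sum of the fivefold divisor function over an interval of length $H/k=x^{0.02+o(1)}$. By Shiu's theorem [Sh] this is $O(HL^4/k)$. The $k$ that are not good therefore account for only $O(HL^{-6})$ solutions. $\square$

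## §4 The base field

Let $s=O(\log\log L)$.

**(4.1) Lemma.** *There is a real cyclic field $F$ of degree $n=2e(s+1)$ and small prime conductor $\varpi\nmid6p$, in which $p$ has residue degree $e$ and $2$ has residue degree $1$ or $e$.*

**Proof.** Let $F_1=\mathbb Q(\zeta_{2n})$ if $p=2$, and $F_1=\mathbb Q(\zeta_{2n},2^{1/n})$ otherwise. A positive real radical of a rational number can lie in an abelian field only if its square is rational. By Kummer theory, $F_1(p^{1/n})/F_1$ is therefore cyclic of degree $n$ or $n/2$, and its group contains an element of order $e$.

The logarithm of the discriminant of $F_1(p^{1/n})$ is $n^{O(1)}$. By [L-M-O], this element is a Frobenius element of some small unramified prime $\varpi$. Take for $F$ the subfield of degree $n$ of $\mathbb Q(\zeta_\varpi)$. $\square$

This field has more than $s$ dyadic places, and their completions do not depend on $x$. Its discriminant is small. So is $|\zeta_F(-1)|$, by the functional equation and the bound for its denominator in [Se 1, §3.7].

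We shall use that every narrow ray class modulo $\mathfrak f$ contains a prime of norm at most $(n^nD_FN\mathfrak f)^{O(1)}$ ([W], [T-Z]). The narrow ray class group modulo 8, taken modulo squares, has rank $t_0\le n^{O(1)}$.

By Linnik's theorem we choose distinct small primes $\sigma$ and $\tau_i$, for $1\le i\le t_0+s+J+1$. We take them different from $p$, congruent to 1 modulo 24, and inert in $F$. Put
$$Q=12\varpi\sigma\prod\tau_i,$$
which is small. We say that a prime $\mathfrak q\nmid6p$ *belongs to* $\tau_i$ if $N\mathfrak q$ is a non-residue modulo $\tau_i$ and a non-zero square modulo $\sigma$ and modulo every other $\tau_j$. Fix a class $b(\tau_i)$ modulo $Q$ that is a non-residue modulo $\tau_i$ and is 1 modulo $Q/\tau_i$. A large rational prime in this class splits completely in $F$, and its factors belong to $\tau_i$.

Next we choose the following primes of small norm, belonging to $t_0+2$ different $\tau_i$:

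- primes $\eta_1,\dots,\eta_{t_0}$ that generate the above ray class group modulo squares;
- a prime $(\theta)$ with $\theta$ totally positive and $\theta\equiv1\pmod8$;
- the prime $\mathfrak r$ of §1.

All their norms are to be 1 modulo 3, except that of $\mathfrak r$. The conditions are compatible, because every quadratic extension of $F$ inside $F(\sqrt{-3},\sqrt\sigma,\sqrt{\tau_1},\dots)$ ramifies at an odd prime.

By the *support* of $d\in\mathcal G$ we mean the set of primes at which $d$ has odd valuation.

**(4.2) Lemma.** *i) Let $\mathfrak l$ be an odd prime or the unit ideal. There is a $\beta\in\mathcal G$ with prescribed unit classes at $v_1,\dots,v_s$ whose ideal is, up to squares, $\mathfrak l$ times a product of some of the $\eta_i$.*

*ii) Let $\mathcal A$ consist of one prime belonging to each $\tau_i$. Suppose that $\mathfrak r\in\mathcal A$ and that the other primes in $\mathcal A$ have norm 1 modulo 3. At the primes in $\mathcal A$, at $\sigma$ and at the $\tau_i$, take the groups of (1.3)(b). If $d'\in\mathcal G$ has support in $\mathcal A\cup\{\sigma\}$, then there is exactly one product $t$ of distinct $\tau_i$ such that $I_{d't}\ne0$ at all these places.*

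**Proof.** i) Take a totally positive $y$, prime to 2, with the prescribed classes. Up to the square of an odd ideal, $(y)\mathfrak l$ times a suitable product of the $\eta_i$ is generated by a totally positive $z\equiv1\pmod8$. Put $\beta=yz$.

ii) Put $d=d't$, and let $\mathfrak q_i\in\mathcal A$ belong to $\tau_i$. Since $n$ is even, the symbol of $-d$ at an inert prime outside the support of $d$ is the Legendre symbol of $Nd$, and inert primes contribute squares to $Nd$. So the condition at $\sigma$ always holds. The condition at $\tau_i$ says that $\tau_i\mid t$ whenever $\mathfrak q_i$ is in the support of $d'$. In that case there is no condition at $\mathfrak q_i$.

If $\mathfrak q_i$ is not in the support, then the symbol $(\frac{-d}{\mathfrak q_i})$ is prescribed. By reciprocity, $(\frac{\tau_j}{\mathfrak q_i})=-1$ only for $j=i$. So this condition decides whether $\tau_i\mid t$. $\square$

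**(4.3) Lemma.** *Suppose that the support of $d$ consists of some of the primes $\sigma,\tau_i,\eta_i,\theta$ and of primes $\mathfrak l_j$ lying over distinct completely split rational primes, with $\prod N\mathfrak l_j\le x^2$. Then*
$$\log\mu_d=\tfrac12\sum\log N\mathfrak l_j+O((\log L)^2).$$
*The $\mu_d$ have a common small denominator, and $\mu_d$ is small if no $\mathfrak l_j$ occurs.*

**Proof.** By the class number formula,
$$\mu_d=2(2\pi)^{-n}(D_E/D_F)^{1/2}\operatorname{Res}\zeta_E/\operatorname{Res}\zeta_F .$$
Let $E'$ be a field of degree $n'>1$, and let $D'\ge1$ bound the absolute discriminants of its quadratic subfields. Then [St, Lemmas 4, 8 and 11] and [Lo] give
$$(n'!\,D'\log D_{E'})^{-1}\ll\operatorname{Res}\zeta_{E'}\le(2\log D_{E'})^{n'} .$$
Only one prime above the rational prime $N\mathfrak l_j$ ramifies in $E/F$. So no quadratic subfield of $E$ ramifies at $N\mathfrak l_j$, and $D'$ can be taken small for both $E$ and $F$. This proves the estimate. The last assertions follow because $[O_E^*:O_F^*]$ divides $12\varpi$. $\square$

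The same formula shows that $\mu_3$ is small.

## §5 The construction

**(5.1) Theorem.** *Let $q$ be a square. There is a constant $C$ such that for every sufficiently large $x$ there is a positive integer $M\le\exp((\log\log\log x)^C)$ with*
$$N_q(g)\ge(\sqrt q-1)(g-1)\qquad\text{for all }g\in[x,2x]\text{ with }g\equiv1\pmod M.$$

**Proof.** *Step 1. Choices depending only on $x$.* Choose $j_0$ with $(\log L)^2\le2^{j_0}<2(\log L)^2$ and put
$$\Delta=L/(100\cdot2^{j_0}),\qquad s=j_0+8,\qquad b=\lceil2\Delta\rceil .$$
In (2.1) we then have $u=O(L/(\log L)^2)$.

Take $F$ and the auxiliary primes from §4. There remain $(s-1)+J$ unused primes $\tau_i$. We reserve $s-1$ of them for primes $\mathfrak l_1,\dots,\mathfrak l_{s-1}$, and $J$ of them for the sets $\mathcal R_i$. Each of the corresponding rational primes is taken in its class $b(\tau_i)$.

For $j\le j_0+1$ we fix $\mathfrak l_j$ now, by Siegel–Walfisz, with
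$$e^{2^{j-1}\Delta}<N\mathfrak l_j\le2e^{2^{j-1}\Delta}.$$
The six remaining primes $\mathfrak l_j$ will depend on $g$. We put $\mathfrak l_0=\mathfrak l_s=(1)$. We apply (3.2), with $b_0$ the class reserved for $\mathfrak l_{s-1}$, and put $\mathcal R=\bigcup\mathcal R_i$.

To each $\mathfrak l_j$ we attach an element $\beta_j$ by (4.2) i). We give $\beta_0$ the class $\epsilon_0$ at all of $v_1,\dots,v_s$. For $j\ge1$ we give $\beta_j$ the class $\epsilon_0\epsilon_1$ at $v_j$ and the trivial class at the other $v_i$. All but six of the $\beta_j$ are now fixed.

Next we choose a set $\mathcal P$ of $64u$ primes $\ell\in(L,L^3]$, with one place above each, such that:

- $\ell\equiv7\pmod{12}$, $\ell\equiv1\pmod{\varpi\prod\tau_i}$, and $\ell$ is a non-residue modulo $\sigma$;
- $\gcd(\ell-1,\ell'+1)=2$ for all $\ell,\ell'\in\mathcal P$;
- $\theta$ and each of the fixed $\beta_j$ have constant quadratic symbol on these places.

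By Linnik's theorem [I-K, Ch. 18], $L^{3-o(1)}$ primes satisfy the first condition. Colour the odd primes red and blue at random. With probability $2^{-\#\{t\mid\ell^2-1,\ t\text{ odd prime}\}}=L^{-o(1)}$, all odd prime factors of $\ell-1$ are red and all those of $\ell+1$ are blue. So some colouring retains $L^{3-o(1)}$ primes, and these satisfy the second condition. The third condition costs a factor of at most $2^s$, by the pigeonhole principle.

Put
$$\Pi=\prod_{\ell\in\mathcal P}\frac{\ell-1}2,\qquad U=2^u4^{-\delta}\prod_{\ell\in\mathcal P\cup\mathcal R}\frac{\ell+1}2 .$$
These are coprime integers, by the choice of $\mathcal P$ and (3.2) i). Both are at most $\exp(O(L/\log L))$.

*Step 2. A family of optimal genera.* Suppose we are given:

- an even $m>0$, and a prime $\mathfrak h\nmid p$ with $N\mathfrak h\equiv1\pmod{m\Pi Q}$ and $(\frac\theta{\mathfrak h})=-1$;
- a good $k$, with associated primes $P_i\in\mathcal R_i$;
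- primes $\ell_1,\dots,\ell_5$ of the sizes in (3.3), in the classes reserved for $\mathfrak l_{j_0+2},\dots,\mathfrak l_{j_0+6}$;
- a function $f$ as in (2.1).

We take $\mathfrak l_{j_0+2},\dots,\mathfrak l_{s-1}$ above $\ell_1,\dots,\ell_5$ and $P_1\cdots P_Jk-1$, in this order. By the pigeonhole principle, the six new $\beta_j$ have constant symbols on some subset $\mathcal P_1\subset\mathcal P$ with $u$ elements. Put
$$m'=m\prod_{\ell\in\mathcal P\setminus\mathcal P_1}(\ell-1)/2.$$

Multiplying by $\theta$ where necessary, we make $\beta_s$ a non-square at $\mathfrak h$ and the other $\beta_j$ squares at $\mathfrak h$. Multiplying then by $\sigma$ where necessary, we make all the $\beta_j$ squares on $\mathcal P_1$. The second change does not affect the symbols at $\mathfrak h$, and neither change affects the dyadic classes. The $\tau_i$ are squares at $\mathfrak h$, on $\mathcal P$ and at the dyadic places.

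Choose one place above each prime of $\mathcal R$. Let $\mathcal A$ consist of the $\eta_i$, $\theta$, $\mathfrak r$, the primes $\mathfrak l_1,\dots,\mathfrak l_{s-1}$ and the places above $P_1,\dots,P_J$. Define $K$ as the product of the following groups:

- $K_f$ at $v_1,\dots,v_s$ and $\mathcal P_1$;
- (1.3)(b) at $\mathcal A$, $\sigma$ and the $\tau_i$;
- (1.3)(c) at the other chosen places above $\mathcal P\cup\mathcal R$;
- (1.3)(d), with parameter $m'$, at $\mathfrak h$;
- (1.3)(a) everywhere else.

Let $W\subset W_K$ be generated by the $\beta_j$ and the $\tau_i$. Since $-1$ is not a square modulo 4 at the $v_j$, these generators are independent, and $|W|$ depends only on $x$. For the same reason, the elements of type $S$ in $W$ are exactly the products of $\beta_0\prod_{j\in S}\beta_j$ with some of the $\tau_i$. Lemma (4.2) ii) singles out one of them, which we call $d_S$. All other elements of $W$ contribute zero to (1).

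We substitute (1.3) and (2.3) in (1). Using (b) instead of (c) at $P_i$ multiplies $I_1$ by $2/P_i$, which cancels the factor $P_i$ of $N\mathfrak l_{s-1}+1=P_1\cdots P_Jk$. The factors $(\ell-1)/2$ missing from $I_1$ and $I_\omega$ at $\mathcal P\setminus\mathcal P_1$ are supplied by $m'$. We find that
$$1+V_0\,k\prod_{i=1}^5(\ell_i+1)-\alpha'm\Pi-\frac{U'}D\sum_Sf(S)\rho_Sy_S\tag5$$
is an optimal genus, where
$$V_0=\alpha\,m\Pi U\cdot N\mathfrak h(N\mathfrak h+1)\prod_{\ell\in\mathcal P\cup\mathcal R}\ell\ \prod_{j=1}^{j_0+1}(N\mathfrak l_j+1).$$
The remaining notation is as follows:

- $\alpha,\alpha'$ are small rational numbers and $D$ is a small integer, all depending only on $x$;
- $U'=U/\prod_i\frac{P_i+1}2$ is an integer dividing $U$;
- $\rho_S=m'$ if $s\notin S$, and $\rho_S=N\mathfrak h+1$ if $s\in S$;
- $y_S$ is a positive integer depending only on $x$ and $d_S$, and $y_S/\mu_{d_S}$ is small.

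*Step 3. The modulus.* As the data in Step 2 vary, $d_\emptyset$ and $d_{\{s\}}$ take only $O(1)$ values. Indeed, each is determined by the exponents of $\theta$, of $\sigma$, and of the $J+6$ primes $\tau_i$ whose partners in $\mathcal A$ vary. By (4.3) the corresponding integers $y_\emptyset$ and $y_{\{s\}}$ are small. So there is a small integer $M_1$, depending only on $x$, that is always divisible by $2y_\emptyset y_{\{s\}}$.

Choose a small even integer $M_2$ with $\alpha M_2\in M_1\mathbb Z$ and $\alpha'M_2\in\mathbb Z$. We put
$$M=\alpha'M_1M_2 .$$

*Step 4. Approximating $g$.* Let $g\in[x,2x]$ with $g\equiv1\pmod M$. Since $\Pi$ is prime to $U$, the number $\gcd(\alpha'M_2\Pi,M_1U)$ divides $M$. Hence there is a positive multiple $m\le M_1M_2U$ of $M_2$ with
$$\alpha'm\Pi\equiv1-g\pmod{M_1U}.$$

The field $F(\sqrt\theta)$ lies in no cyclotomic field. Otherwise its only ramified prime $(\theta)$ would be Galois stable, hence inert, and would have square norm, whereas it belongs to one of the $\tau_i$. So a prime $\mathfrak h$ as in Step 2 exists. By the bound for the least prime in a ray class, we may take
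$$\log N\mathfrak h\ll nL/\log L=o(L).$$

Now $V_0=x^{0.02+o(1)}$, and $V_0$ is a multiple of $M_1U$. Apply (3.3) with
$$Y=(g-1+\alpha'm\Pi+x^{0.49})/V_0,\qquad H=x^{0.49}/V_0.$$
We obtain $k$ and $\ell_1,\dots,\ell_5$ such that
$$Z=V_0\,k\prod(\ell_i+1)-\alpha'm\Pi-(g-1)$$
is a multiple of $M_1U$ lying in $[x^{0.49},2x^{0.49}]$.

*Step 5. The digits.* It remains to choose $f$ so that the last term of (5) equals $Z$. The integer $Z/(U'y_\emptyset y_{\{s\}})$ is even and exceeds $m'(N\mathfrak h+1)$. Also $\gcd(m',N\mathfrak h+1)=2$. We can therefore write
$$Z=U'\big(m'\,y_\emptyset\,n_++(N\mathfrak h+1)\,y_{\{s\}}\,n_-\big)$$
with integers $0\le n_\pm\le Z$.

By our choice of sizes, each $\log N\mathfrak l_j$ exceeds the sum of the preceding ones by at most $\Delta+O(1)$. So consecutive subset sums of these logarithms differ by at most $\Delta+O(1)$. Their total is $(1+o(1))L$.

Arrange the number 1 and the $y_S$ with $\emptyset\ne S\subset\{1,\dots,s-1\}$ in increasing order. By (4.3), consecutive ratios are at most $e^\Delta$, and the last term is $x^{1/2+o(1)}>Z$. The greedy algorithm gives
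$$n_+=a_\emptyset+\sum_{\emptyset\ne S\subset\{1,\dots,s-1\}}a_Sy_S,\qquad0\le a_S\le e^\Delta .$$
Put $f(\emptyset)=Da_\emptyset$, and $f(S)=Dy_\emptyset a_S$ for the other $S$ not containing $s$. Then
$$D^{-1}\sum_{S\not\ni s}f(S)y_S=y_\emptyset n_+.$$
Treat $n_-$ and the sets containing $s$ in the same way, with $\{s\}$ in place of $\emptyset$. Every value of $f$ is at most a small number times $e^\Delta$, hence less than $2^b$. With this $f$ the optimal genus (5) equals $g$. $\square$

**(5.2) Corollary.** *For square $q$ and large $x$, the interval $[x,\,x+\exp((\log\log\log x)^C)]$ contains the genus $g$ of a curve over $\mathbb F_q$ with at least $(\sqrt q-1)(g-1)$ rational points.*

**Remark.** The modulus $M$ contains relative class numbers of quadratic extensions of $F$, and $F$ changes with $x$. We have no control over the common factors of these class numbers, and the argument does not give a bounded modulus.
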